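# Universality of singular stochastic PDEs at logarithmically weak non-linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the large-scale behavior of semi-linear parabolic SPDEs with a fractional Laplacian of order $\sigma\in(0,d)$ and an additive, possibly non-Gaussian, noise of finite range. Duch proved universality at the length scale $L$ for polynomial non-linearities whose coefficients decay like a power of $L$, under a restriction on $\sigma$. We remove this restriction, allow analytic functions of the field and its derivatives, and replace the power decay by an optimal condition. For sub-Gaussian noise it suffices that the terms of degree $m$ are $o((\log L)^{-(m-1)/2})$. If $o(1)$ is replaced by a large constant, the solution can explode instantly. The proof uses a non-perturbative renormalization group flow of random analytic functionals.

*MSC classification: 60H17, 81T17*

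## 1. Introduction

We consider the microscopic equation
$$Q\underline\Phi=\xi_\nu+V_\nu(\partial\underline\Phi),\qquad x=(t,\bar x)\in\mathbb R_+\times\mathbb R^d, \tag{1.1}$$
in the following setting.

- $Q=\partial_t+(-\Delta)^{\sigma/2}$ with $0<\sigma<d$.
- The scaling parameter $\nu$ tends to zero along a sequence, and $L=\nu^{-1/\sigma}$.
- The noise $\xi_\nu$ is stationary and $2\pi L$-periodic in space.
- $\partial\underline\Phi=(\partial^a\underline\Phi)_{|a|<\sigma}$. Multi-indices are always spatial.

Set $D=d+\sigma$, $\alpha=(d-\sigma)/2$ and $\delta_\ell x=(\ell^\sigma t,\ell\bar x)$. The macroscopic field and noise are
$$\Phi_\nu=L^\alpha\,\underline\Phi\circ\delta_L,\qquad \Xi_\nu=L^{D/2}\,\xi_\nu\circ\delta_L .$$
They live on $\mathbb R\times\mathbb T$, where $\mathbb T=(\mathbb R/2\pi\mathbb Z)^d$.

**Definition 1.1.** The dimension of a monomial $\partial^{a_1}\varphi\cdots\partial^{a_m}\varphi$, $m\ge0$, is $\varrho=m\alpha+\sum|a_i|-D/2$. Its macroscopic coefficient is $L^{-\varrho}$ times the microscopic one. The monomial is *relevant* if $\varrho<0$ and *marginal* if $\varrho=0$. The relevant monomials span a finite-dimensional space $\mathcal R$.

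Duch [3] showed that $\Phi_\nu$ has a universal limit once the relevant coefficients are tuned. He makes three assumptions on the equation.

1. $V_\nu$ is a polynomial.
2. Its coefficients are $O(L^{-\theta+\varepsilon})$ for some $\theta>0$ and all $\varepsilon>0$.
3. Either $\sigma\in2\mathbb N$ or $\lceil\sigma\rceil-1>\sigma-2\theta$.

We relax the first, drop the third, and find the optimal form of the second. The precise statements are Theorems 3.6 and 3.7.

**Theorem 1.2.** *Let $0<\sigma<d$. The polynomial models of [3], with the counterterms of [3], have a universal scaling limit without the third assumption. Suppose moreover that the noise is sub-Gaussian and that $\mathcal N_\nu$ is analytic with*
$$\frac{\mathcal N_\nu(\sqrt{\log L}\,z)}{\sqrt{\log L}}\to0\quad\text{locally uniformly in complex }z. \tag{1.2}$$
*Then the same limit is obtained for $V_\nu=\mathcal N_\nu+\mathcal C_\nu$ with suitable $\mathcal C_\nu\in\mathcal R$. This fails if the left-hand side of (1.2) is only assumed to be bounded.*

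**Remark 1.3.** Take a fixed analytic $U$ with $U(z)=O(|z|^2)$ and the small-noise equation
$$Q\psi=\epsilon\,\xi_\nu+U(\partial\psi)+\text{counterterms}.$$
The field $\psi/\epsilon$ solves (1.1), and (1.2) holds whenever $L=\exp(o(\epsilon^{-2}))$. Power decay of the coupling corresponds to $L\le\epsilon^{-C}$. Thus universality persists up to the exponentially large scales at which large deviations of the noise appear.

Sec. 2 outlines the proof and Sec. 3 states the results. Secs. 4–7 analyze one renormalization step. Sec. 8 bounds the flow, Sec. 9 proves its convergence, and Sec. 10 solves the initial value problem. Sec. 11 proves optimality.

## 2. Technique of the proof

As in [3, 14], we eliminate small scales and follow an effective force $F_j$ at the macroscopic length $M^{-j}$, where $M$ is large and $L=M^N$. As in [3], only the relevant part of its expectation is tuned. When the coupling is logarithmically small, no finite order of perturbation theory determines the counterterms accurately enough. We therefore treat $F_j$ as a random holomorphic map on a ball of radius $h_j$, in the spirit of the small-field analysis of [9]. We truncate $F_j$ locally where it is large. For $h_j\gg\sqrt{\log L}$ the truncation is unlikely to be active anywhere.

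The main difficulty is that marginal quantities can accumulate over $N\asymp\log L$ scales. We can afford an error $h_j^{-2}$ per scale, but not an error $h_j^{-1}$. Two cancellations give this accuracy.

- The noiseless flow generates no marginal terms from a force without relevant part (Lemma 6.4).
- The term of order $h_j^{-1}$ in the variance of the effective noise is a third moment, and third moments contract under rescaling (Lemma 7.5).

We decompose the heat kernel into compactly supported pieces, so the slow decay responsible for the third assumption plays no role. For $\sigma\notin2\mathbb N$ these pieces gain only two time derivatives. This is enough if fields are $H^1$ and forces are $H^{-1}$ in time. The initial datum is carried along as a second argument of the force.

## 3. Statement of the result

### 3.1. Assumptions

Fix $\theta>0$, called $\dim(\lambda)$ in [3], and $\beta\in(0,1)$. Let $\mathcal R^i\subset\mathcal R$ be spanned by the monomials with $\varrho+i\theta\le0$. Fix renormalization parameters $\mathfrak f^i\in\mathcal R^i$, $i\ge1$. Fix integers $i_\flat,m_\flat$ such that $\mathcal R^i=0$ for $i>i_\flat$ and all relevant monomials have degree at most $m_\flat$. Finally, $\kappa>0$ is any sufficiently small number.

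We use the maximum norm on $\mathbb R^{1+d}$. We write $B(z,r)$ for open balls, $B_z=B(z,1)$, and $\|\cdot\|_q$ for the norm of $L^q(\mathbb P)$.

**Assumption 3.1.** The noise $\xi_\nu$ is continuous, stationary and centered. Its restrictions to sets at distance at least $1$ in $\mathbb R\times L\mathbb T$ are independent. For every $q<\infty$,
$$\sup_\nu\big\|\sup_{B_0}|\xi_\nu|\big\|_q<\infty .$$
The noise is called *sub-Gaussian* if this quantity is $O(\sqrt q)$.

**Assumption 3.2.** The random functions $\phi_\nu$ on $\mathbb T$ are smooth. In probability, $(\Xi_\nu,\phi_\nu)\to(\Xi_0,\phi_0)$ in $\mathcal D'\times C^\beta$, where $\Xi_0$ is the white noise, and $L^{-|a|}\|\partial^a\phi_\nu\|_{C^\beta}\to0$ for $1\le|a|\le\sigma+2$.

By Skorokhod's theorem, convergence in law suffices. The noises of [3] satisfy our conditions.

Let $G$ be the fundamental solution of $Q$. Let $G_1$ be its product with a smooth function of time that equals $0$ for $t\le1$ and $1$ for $t\ge2$.

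**Definition 3.3.** A *polynomial model* is $V_\nu=\sum_{i=1}^{i_\flat}V^i_\nu$, where $V^i_\nu$ is a polynomial of degree at most $m_\flat$. Its coefficients of monomials with $\varrho+i\theta>0$ are $O(L^{-i\theta+\varepsilon})$ for all $\varepsilon>0$. The other coefficients are fixed recursively by
$$P^i\,\mathbb EF^{\sharp,i}=\mathfrak f^i_\nu,\qquad \mathfrak f^i_\nu\to\mathfrak f^i .$$
Here $P^i$ extracts the local part in $\mathcal R^i$ (Definition 6.2), and $F^\sharp=\sum\lambda^iF^{\sharp,i}$ is the formal power series solving, in macroscopic variables,
$$F^\sharp[\varphi]=\Xi_\nu+\sum_i\lambda^iV^i_\nu\big(\partial(\varphi+(G-G_1)*F^\sharp[\varphi])\big).$$

Up to the normalization of monomials, these are the models and renormalization conditions of [3].

**Definition 3.4.** Let $H_\nu=\sqrt{\log L}$ for sub-Gaussian noise and $H_\nu=L^{\kappa/4}$ otherwise. A family of locally Lipschitz real functions $\mathcal N_\nu$ is *weak* if the following holds for every $R$. For small $\nu$ the function $z\mapsto\mathcal N_\nu(H_\nu z)/H_\nu$ extends holomorphically to the polydisc of radius $R$, and it tends to zero uniformly there.

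**Definition 3.5.** The family $V_\nu$ *converges to* $(\Psi_0,T_0,\Phi_0)$ if there are stationary fields $\Psi_\nu$, which are functions of $\xi_\nu$, with the following properties. Let $\Phi_\nu$ be the rescaled mild solution of (1.1) with $\Phi_\nu(0)=\Psi_\nu(0)+\phi_\nu$, and let $T_\nu$ be its life time. Then $\Psi_\nu\to\Psi_0$ on $\mathbb R\times\mathbb T$. For every $T>0$ we have $\mathbb P(T_\nu\le T<T_0)\to0$, and on the event $\{T<T_0\}$ we have $\Phi_\nu\to\Phi_0$ on $(0,T)\times\mathbb T$. Both limits hold in probability in the local parabolic Besov space $\mathcal C^{-\alpha-2\kappa}$.

### 3.2. Main theorem

**Theorem 3.6.** *Let $0<\sigma<d$. There are a stationary distribution $\Psi_0$, which is a function of $\Xi_0$, and a pair $(T_0,\Phi_0)$, which is a function of $(\Xi_0,\phi_0)$, such that the following holds. These functions depend only on the parameters fixed at the beginning of Sec. 3.1.*

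*(A) Almost surely $T_0>0$, and $\Phi_0-\Psi_0$ is a continuous function on $[0,T_0)\times\mathbb T$ with initial value $\phi_0$. It is unbounded if $T_0<\infty$.*

*(B) Under Assumptions 3.1 and 3.2 every polynomial model converges to $(\Psi_0,T_0,\Phi_0)$.*

*(C) Under the same assumptions, for every weak family $\mathcal N_\nu$ there is a deterministic weak family $\mathcal C_\nu\in\mathcal R$ such that $\mathcal N_\nu+\mathcal C_\nu$ converges to $(\Psi_0,T_0,\Phi_0)$.*

*Proof.* Combine Theorem 9.1 with Lemmas 10.2 and 10.3. ∎

**Theorem 3.7.** *Let $\xi_\nu$ be the white noise convolved with a smooth probability density supported in $B(0,1/2)$. Let $m$ be even with $m\alpha\ge D/2$, and let*
$$\mathcal N_\nu=c\,(\log L)^{-(m-1)/2}\sum_{|a|<\sigma}(\partial^a\underline\Phi)^m .$$
*If $c$ is large enough, then for every weak family $\mathcal C_\nu\in\mathcal R$ and all initial data the macroscopic life time for $V_\nu=\mathcal N_\nu+\mathcal C_\nu$ tends to zero in probability. For $\sigma\le2$ the sum can be replaced by $\underline\Phi^m$.*

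**Example 3.8.** For $d=3$, Part (B) covers the cubic equation in the whole subcritical range $3/2<\sigma<3$, while [3] needs $\sigma>5/3$. For $d=3$ and $\sigma=2$, Part (C) shows that the dynamical $\Phi^4_3$ model is still reached after adding $g_5\underline\Phi^5+g_6\underline\Phi^6$ with $g_5=o((\log L)^{-2})$ and $g_6=o((\log L)^{-5/2})$, of either sign. By Theorem 3.7 the condition on $g_6$ is sharp.

**Remark 3.9.** Weak universality for polynomial models goes back to Hairer and Quastel [10]; see [11, 15] for non-Gaussian noise. Non-polynomial KPZ and $\Phi^4_3$ models were treated in [7, 12] for Gaussian noise and in [13] for Poisson noise. Gabriel and Tempelmayr [8] prove convergence of the model, in the sense of regularity structures, for analytic reaction terms and long-range noise in the full subcritical regime. In all these works the coupling decays like a power of $L$.

The fractional $\Phi^4_3$ measure and fractional Anderson operators were constructed in the full subcritical regime, for Gaussian noise, in [4] and [6]. Logarithmic couplings have been studied for particular critical equations, such as the four-dimensional Anderson model [2] and the vector-valued dynamical $\Phi^4_4$ model with many components [5]. A heuristic for explosion by rare fluctuations appears in [5, Remark 1.4]. Compactly supported scale decompositions are a standard tool of the rigorous renormalization group [1].

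**Remark 3.10.** In two respects Theorem 3.6 gives less than [3]. The perturbation $\phi_0$ of the stationary initial datum is Hölder continuous, while [3] allows slightly negative regularity. We also prove convergence in a space-time Besov space, while [3] controls the remainder uniformly in time. Our $\Psi_\nu$ replaces the truncated series used there.

## 4. Kernels

The high-frequency part of the Fourier transform of $\partial_t^nG(t,\cdot)$ satisfies symbol estimates uniformly in $t\in[0,1]$. Hence $G$ is smooth on $\{t\ge0\}\setminus\{0\}$ up to the boundary, and it vanishes on $\{t=0\}\setminus\{0\}$. By homogeneity, for $t>0$ and $[x]=t^{1/\sigma}+|\bar x|$,
$$|\partial^aG|\lesssim t\,[x]^{-d-\sigma-|a|},\qquad|\partial_t^n\partial^aG|\lesssim[x]^{-d-n\sigma-|a|}. \tag{4.1}$$
Fix $\hat\chi\in C_c^\infty(B_0)$ equal to $1$ near the origin. For a large integer $M$ set
$$K=\hat\chi G,\qquad \bar G=G-K,\qquad\Gamma=(\hat\chi\circ\delta_M^{-1}-\hat\chi)G .$$

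**Lemma 4.1.** *(A) $\partial^aK\in L^1$ for $|a|<\sigma$, and $\sup_t\|K(t,\cdot)\|_{L^1}<\infty$.*

*(B) Let $\Gamma'$ be $\Gamma$, $\bar G$ or $G-G_1-K$. For $n\le2$ and all $a$, the distribution $\partial_t^n\partial^a\Gamma'$ is a measure. Its total variation in $B_y$ is $\lesssim(1+|t_y|)(1+|\bar y|)^{-d-\sigma}$.*

*(C) $Q\bar G$ is supported in $0\le t\le1$. For $n\le1$ and all $a$, $\partial_t^n\partial^aQ\bar G$ is a finite measure.*

*Proof.* Parts (A) and (B) follow from (4.1), since $\Gamma'$ is continuous across $t=0$ and its first time derivative has a jump there. The support property in (C) follows from $Q\bar G=\delta-QK$. The rest follows from (B), because $(-\Delta)^{\sigma/2}(1-\Delta)^{-k}$ has an integrable kernel for $2k>\sigma$. ∎

## 5. Function spaces and useful maps

Let $\mathbb L=(2\pi/7)\mathbb Z^{1+d}$. Fix a non-negative $\chi\in C_c^\infty(B_0)$ whose translates $\chi_y$, $y\in\mathbb L$, sum to one. Fix an integer $s>D+2$ and an even $p\ge\max(8,4D/\kappa)$.

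The constant $M$ is chosen first, then $\kappa$, and then a small $\eta>0$. Implicit constants may depend on $M$ and $\kappa$. Unless indicated, they do not depend on $\eta$, $\nu$, the radius $h$, or the moment exponent $q$.

### 5.1. Fields and forces

**Definition 5.1.** A *field* is a pair $u=(\varphi,b)$ of complex functions on $\mathbb R^{1+d}$ and $\mathbb R^d$. We regard $b$ as located at $t=0$. Let $|\varphi|_z$ be the norm of $\varphi$ in $H^1_tH^s_{\bar x}(B_z)$, and set
$$|b|_z=1_{|t_z|<1}\|b\|_{C^\beta(B(\bar z,1))},\qquad |u|_z=\max(|\varphi|_z,|b|_z),\qquad\|u\|=\sup_z|u|_z .$$
For a distribution $f$ let $|f|'_z$ be the supremum of $|\langle f,\psi\rangle|$ over $\psi\in C^\infty_c(B_z)$ with $|\psi|_z\le1$. This is a Hilbert seminorm.

By Lemma 4.1(B), the Fourier transform of $\Gamma$ decays quadratically in the time frequency and rapidly in the spatial frequency. Hence $|\Gamma*f|_z\lesssim\sup_{|y-z|\le C}|f|'_y$. The same argument applies to $\chi_y\Gamma'$. We identify $\varphi$ with $(\varphi,0)$.

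**Definition 5.2.** A *force* of radius $h$ is a holomorphic map $F$ from $\{\|u\|<h\}$ to distributions, real on real fields. Its *strong* seminorms are
$$|F|_z=\sup_u|F[u]|'_z+\sup_{r\ge0}e^{22r}\sup\{|F[u]-F[u']|'_z:\ u=u'\text{ on }B(z,r)\}.$$
The *weak* seminorms are defined with $h/4$ in place of $h$ and $e^r$ in place of $e^{22r}$. We set
$$\|F\|=\sup_z|F|_z,\qquad|F|^*_z=\sum_{y\in\mathbb L}e^{-2|y-z|}|F|_y,\qquad F^\circ[\varphi,b]=F[\varphi,0].$$
A force is *causal* if $F[u]$ on $\{t<\tau\}$ depends only on $u$ on $\{t<\tau\}$.

In this section the arguments of maps are measured in strong norms and their values in weak norms. Rescaling will turn weak norms back into strong ones. By the Schwarz lemma, if $F[0]=0$, then reducing the radius by a factor reduces the seminorms by at least that factor.

**Lemma 5.3.** *Let $\Theta$ be a holomorphic map from a ball $\|v\|<\rho$ of fields or forces to a normed space. Suppose that $\|\Theta\|\le A$, and that $\|\Theta(v)-\Theta(v')\|\le Ae^{-cr}$ whenever $v=v'$ on $B(z,r)$. Then for $\|v\|\le\rho/2$,*
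$$\|\mathrm D^n\Theta(v)(\chi_{y_1}v_1,\dots,\chi_{y_n}v_n)\|\lesssim_n A\rho^{-n}e^{-c\max_i|y_i-z|}\prod_i|v_i|_{y_i}.$$

*Proof.* Say the maximum is attained at $i=1$. Apply Cauchy's estimate in $\tau_1,\dots,\tau_n$ to the difference between $\Theta(v+\sum\tau_i\chi_{y_i}v_i)$ and its value at $\tau_1=0$. ∎

Summing over $y_i\in\mathbb L$ recovers $\mathrm D^n\Theta(v)$ on bounded arguments and extends it to arguments of polynomial growth.

### 5.2. The non-linear map

**Lemma 5.4.** *There is $\eta_0>0$ such that for $\|F\|<\eta_0h$ and $\|u\|<h/4$ the equation $f=F[u+\Gamma*f]$ has a unique solution with $\sup_z|f|'_z\le\eta_0h$. The map defined by $\mathbf B^0(F)[u]=f-F[u]$ is holomorphic in $F$. It vanishes on forces independent of $\varphi$, and $\mathrm D\mathbf B^0(0)=0$. For $\|F\|\le\eta_0h/2$,*
$$|\mathrm D^n\mathbf B^0(F)(\chi_{y_1}Y_1,\dots,\chi_{y_n}Y_n)|_z\lesssim_n h^{1-n}e^{-20\max_i|y_i-z|}\prod_i|Y_i|_{y_i}. \tag{5.1}$$

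*Proof.* By Lemma 5.3 the right-hand side of the equation is a contraction in $\sup_y|f|'_y$. It is also a contraction in $\sup_ye^{-21|y-z|}|f|'_y$ for every $z$. This gives existence, holomorphy, and for two sets of data
$$|f-f'|'_z\lesssim\sup_ye^{-21|y-z|}\big(|u-u'|_y+|F-F'|_y\big).$$
So $\|\mathbf B^0(F)\|\lesssim h$. Let $F=F'$ on $B(z,r)$ and $X=\mathbf B^0(F)-\mathbf B^0(F')$. Then $|X[u]|'_z\lesssim he^{-21r}$. Also $|X[u]-X[u']|'_z\lesssim he^{-21r'}$ if $u=u'$ on $B(z,r')$. Hence $|X|_z\lesssim he^{-20r}$, and Lemma 5.3 gives (5.1). The remaining claims follow from $\mathbf B^0(F)[u]=F[u+\Gamma*f]-F[u]$. ∎

**Definition 5.5.** Let
$$c_F(x)=\Big(\int\chi\Big)^{-1}\int\chi(x-y)\min(1,\eta h/|F|_y)\,dy .$$
The truncation of $F$ is $\mathbf TF=c_{F^\circ}F^\circ+c_{F-F^\circ}(F-F^\circ)$, and $\mathbf B(F)=\mathbf B^0(\mathbf TF)$.

The radial retraction is Lipschitz in any seminorm. So $\|\mathbf TF\|\lesssim\eta h$ and $|\mathbf TF-\mathbf TF'|_z\lesssim\sup_{|y-z|<2}|F-F'|_y$. Moreover $\mathbf TF=F$ on $B_z$ if $|F|_y\le\eta h/2$ for $|y-z|<2$. The map $\mathbf B$ preserves causality. The force $\mathbf B(F)^\circ$ depends only on $F^\circ$, covariantly under all translations.

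**Lemma 5.6.** *We have $|\mathbf B(F)-\mathbf B(F')|_z\lesssim\eta|F-F'|_z^*$. Let $\|\bar F\|\le\eta h/4$, and let $R_n(Y)$ be $\mathbf B(\bar F+Y)$ minus the Taylor polynomial of degree $n$ of $\mathbf B^0$ at $\bar F$. With $\mathsf y=|Y|^*_z+|Y'|^*_z$,*
$$|R_1(Y)-R_1(Y')|_z\lesssim\min(\eta,\mathsf y/h)\,|Y-Y'|_z^*,\qquad|R_2(Y)-R_2(Y')|_z\lesssim_\eta(\mathsf y/h)^2|Y-Y'|^*_z .$$

*Proof.* For $n\le3$, (5.1) supplies a weight $e^{-6|y-z|}$ in each argument. Since $\mathrm D\mathbf B^0(0)=0$, the first derivative at $\bar F$ or at a truncated force carries an extra factor $\eta$. This proves the first claim.

Write $\mathbf T(\bar F+Y)=\bar F+Y+E(Y)$. The Taylor remainder of $\mathbf B^0$, evaluated at the increment $Y+E(Y)$, satisfies the stated bounds by (5.1). It remains to remove $E$ from the Taylor polynomial. The map $E$ is locally Lipschitz and vanishes on $B_y$ unless $|Y|_x>\eta h/4$ for some $x$ near $y$. So its local Lipschitz constant is $\lesssim\min(1,\mathsf y_y/\eta h)^k$ for every $k\ge0$, where $\mathsf y_y$ is the sum of $|Y|_x+|Y'|_x$ over the lattice points near $y$. Take $k=0,1,2$. ∎

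### 5.3. Random forces

In the following, a noise of range at most $1$ is given, with spatial period $2\pi M^j$ for some $j\ge0$. A random force is a function of this noise and is covariant under translations by periods. All our random forces are continuous functions of the noise or limits of such functions, so Bochner expectations exist.

**Definition 5.7.** Let $\mathfrak F(z,r)$ be generated by the noise in $B(z,r)$; it is trivial for $r=0$. Set
$$[\![F]\!]_q=\sup_{z,\,r\ge0}e^{r}\,\big\||F-\mathbb E[F|\mathfrak F(z,r)]|_z\big\|_q,\qquad[\![F]\!]_{\le q}=\max_{k\le q,\ k\text{ even}}\frac{[\![F]\!]_k}{\sqrt k},$$
and $|\!|\!|F|\!|\!|_q=\|\mathbb EF\|+[\![F]\!]_q$. In the weak versions we use weak seminorms and $e^{r/2}$.

To estimate $[\![\Theta(F)]\!]_q$ it suffices to compare $\Theta(F)$ with $\Theta(\mathbb E[F|\mathfrak F(z,r)])$. Let $\bar F=\mathbb EF$ satisfy $\|\bar F\|\le\eta h/4$, and let $Y=F-\bar F$. Lemma 5.6 and Hölder's inequality give
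$$[\![\mathbf B(F)]\!]_q+[\![R_1(Y)]\!]_q\lesssim\eta[\![Y]\!]_q,\qquad|\!|\!|R_1(Y)|\!|\!|_q\lesssim\frac{[\![Y]\!]^2_{2q}}h,\qquad[\![R_2(Y)]\!]_2\lesssim_\eta\frac{[\![Y]\!]_6^3}{h^2}. \tag{5.2}$$

**Lemma 5.8.** *Suppose that $F,F'$ have expectations of norm at most $\eta h/4$ and that $[\![F]\!]_p,[\![F']\!]_p\le A$. Then*
$$|\!|\!|\mathbf B(F)-\mathbf B(F')|\!|\!|_2\lesssim\eta\,|\!|\!|F-F'|\!|\!|_2+C_{A,\eta}h^{1-p/2}.$$

*Proof.* The expectation is bounded by Lemma 5.6. Let a tilde denote conditional expectation on $\mathfrak F(z,r)$. By (5.1), the seminorm at $z$ of $\mathbf B(F)-\mathbf B(F')-\mathbf B(\tilde F)+\mathbf B(\tilde F')$ is at most a constant times
$$\eta\,|\mathbf TF-\mathbf TF'-\mathbf T\tilde F+\mathbf T\tilde F'|^*_z+X\,|\mathbf T\tilde F-\mathbf T\tilde F'|_z^*,\qquad X=\frac{|F-\tilde F|_z^*+|F'-\tilde F'|_z^*}h .$$
In the first term one of the truncations is active near a given cell with probability $O(h^{-p})$. By Hölder's inequality, removing the truncations costs $O(e^{-r}h^{1-p/2})$ in $L^2$. What remains is $\lesssim\eta e^{-r}[\![F-F']\!]_2$.

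On the event $X\le\eta e^{-r/2}$ the second term has $L^2$ norm $\lesssim\eta e^{-r/2}|\!|\!|F-F'|\!|\!|_2$. On the complement we bound it by $C\eta hX$. Since $\|X\|_p\lesssim Ae^{-r}/h$, this contributes $O(e^{-r/2}h^{1-p/2})$. ∎

## 6. Taylor polynomial and remainder

Write $u^\ell=u\circ\delta_\ell^{-1}$ and $u_\ell=\ell^{-\alpha}u^\ell$. The rescaled force is defined by
$$\langle S_\ell F[u],\psi\rangle=\ell^{-D/2}\langle F[u_\ell],\psi^\ell\rangle,\qquad S=S_M .$$
The noise is rescaled by the same map. A monomial is multiplied by $\ell^{-\varrho}$.

From now on $\gamma>0$ is a small exponent depending only on $d,\sigma,\beta$. In particular, $\varrho\le-\gamma$ for relevant monomials. In Secs. 6 and 7 the constants do not depend on $\ell\ge M$. Except in Lemmas 6.4 and 7.4, they do not depend on $M$ either.

For $|a|\le s$, the Sobolev embedding gives
$$\|\partial^a(g(\cdot/\ell))\|_{L^2(\text{unit cube})}\lesssim\ell^{-\min(|a|,\lfloor\sigma\rfloor+1)}\|g\|_{H^s}. \tag{6.1}$$
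Indeed, use the supremum norm if $|a|<s-d/2$ and a change of variables otherwise. It follows that $\|u^\ell\|\lesssim\|u\|$. We take $M$ so large that $\|u_\ell\|\le\|u\|/8$ and $\ell_-=\min(\ell,\ell^\sigma)\ge100$.

Let $\Lambda_z$ be the set of $y\in\mathbb L$ for which $B_y$ meets $\delta_\ell B_z$. It has $O(\ell^D)$ elements. For $y\in\Lambda_z$ and $r\ge2$ we have $\delta_\ell B(z,r)\supset B(y,r\ell_-/2-1)$. Hence $S_\ell$ maps weak norms to strong norms, and
$$|S_\ell(\chi_yF)|_z\lesssim\ell^{-D/2}|F|_y\,1_{\Lambda_z}(y). \tag{6.2}$$
Moreover, the contributions of $r\ge2$ to $|S_\ell F|_z$ and $[\![S_\ell F]\!]_q$ gain a factor $e^{-\ell_-/4}$, which beats every power of $\ell$. Therefore, in the estimates below it suffices to bound $\sup_u|S_\ell F[u]|_z'$, with $u$ supported in $B(z,3)$.

Let $m_0=\lceil D/\alpha\rceil$ and $c=1/m_0$. By Lemma 5.3 the Taylor coefficients of degree $m\le m_0$ of a force are multilinear maps that are bounded at $y$ by the seminorm
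$$\langle v\rangle_y=\sum_{x\in\mathbb L}e^{-c|x-y|}|v|_x$$
in each argument.

**Lemma 6.1.** *Let $\|\varphi\|\le1$, with support in $B(z,3)$. For $y=(\tau,\bar y)$ write $\varphi^\ell=\pi_y+I_y+R_y$, where*
$$\pi_y=\sum_{|a|\le\sigma}\partial^a\varphi^\ell(y)\frac{(\bar x-\bar y)^a}{a!},\qquad I_y(t)=\varphi^\ell(t,\bar y)-\varphi^\ell(y).$$
*Then $\langle I_y\rangle_y\lesssim\omega(\tau)$ and $\langle R_y\rangle_y\lesssim\ell^{-\gamma}\omega(\tau)$. Here $\omega\lesssim\ell^{-\sigma/2}$, and the mean square of $\omega$ over $\Lambda_z$ is $\lesssim\ell^{-2\sigma}$.*

*Proof.* Take
$$\omega(\tau)^2=\ell^{-2\sigma}\Big(1+\int e^{-c|t-\tau|}\|(\partial_t\varphi)(t/\ell^\sigma)\|^2_{H^s}\,dt\Big).$$
The sum of these integrals over lattice times is $\lesssim\ell^\sigma$, which gives both bounds on $\omega$. Let $\mathcal K$ be the Hilbert space of functions of time that vanish at $\tau$, with squared norm $\int e^{-c|t-\tau|}|\partial_tI|^2dt$. Then $\langle I_y\rangle_y\lesssim\|I_y\|_{\mathcal K}\lesssim\omega(\tau)$. Finally,
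$$R_y=\big(\varphi^\ell(\tau,\bar x)-\pi_y\big)+\int_\tau^t\big(\partial_t\varphi^\ell(t',\bar x)-\partial_t\varphi^\ell(t',\bar y)\big)dt' .$$
By Taylor's formula and (6.1) the two terms have seminorms $\lesssim\ell^{-\lfloor\sigma\rfloor-1}$ and $\lesssim\ell^{-1}\omega(\tau)$. ∎

**Definition 6.2.** A deterministic force $\bar F$ is *invariant* if $\bar F^\circ$ commutes with translations. Let $\bar F_m$ be the Taylor coefficients of $\bar F^\circ$. By invariance they act on spatial polynomials as
$$\bar F_m(\pi_1,\dots,\pi_m)=\sum_{a_1,\dots,a_m}c^{m,a}\prod_i\partial^{a_i}\pi_i$$
with constants $c^{m,a}$. We define $P\bar F\in\mathcal R$ and $P^i\bar F\in\mathcal R^i$ by keeping the corresponding monomials.

These maps are bounded projections and commute with $S_\ell$. On $\mathcal R$ both norms are equivalent to $\sum|c^{m,a}|h^m$.

**Lemma 6.3.** *If $\bar F$ is invariant and $P\bar F=0$, then for $\|u\|<h$,*
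$$\sum_{y\in\Lambda_z}|\bar F[u_\ell]|'_y\lesssim\ell^{D/2}\|\bar F\|,\qquad\text{and hence}\qquad\|S_\ell\bar F\|\lesssim\|\bar F\| .$$

*Proof.* Normalize $h=\|\bar F\|=1$ and recall that $\alpha+\sigma=D/2$. We bound the average over $\Lambda_z$ by $\ell^{-D/2}$. The dependence on $b$ contributes $O(\ell^{-\alpha}e^{-|t_y|/2})$, which has average $O(\ell^{-\alpha-\sigma})$. The constant term vanishes, and the degrees above $m_0$ contribute $O(\ell^{-D})$.

For $1\le m\le m_0$, replacing $\varphi^\ell$ by $\pi_y$ costs $\ell^{-m\alpha}\omega$, which has average $O(\ell^{-\alpha-\sigma})$. The remaining term is a sum of monomials with $\varrho\ge0$. On $B_y$ each has size $\ell^{-m\alpha-\sum|a_i|}\le\ell^{-D/2}$. ∎

**Lemma 6.4.** *Let $\bar F$ be invariant, with $P\bar F=0$ and $\|\bar F\|\lesssim\eta h$. Then for every force $Z$ independent of $\varphi$,*
$$P\mathbf B^0(\bar F)=0,\qquad\|S_\ell\mathbf B^0(\bar F)\|\lesssim\eta\,\ell^{-\gamma}\|\bar F-Z\| .$$

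*Proof.* Put $A=\|\bar F-Z\|/h$. For compactly supported $w$, averaging over translations gives $\int\bar F_1w=\bar F_1(1)\int w=0$. So in $\langle\bar F_1(\chi_yv),\psi^\ell\rangle$ we may subtract $\psi^\ell(y)$ from $\psi^\ell$. For a normalized test function $\psi$ in $B_z$ this gives
$$|\langle\bar F_1(\chi_yv),\psi^\ell\rangle|\lesssim A\,\ell^{-\gamma}e^{-\operatorname{dist}(y,\Lambda_z)}|v|_y. \tag{6.3}$$
Let $f=\bar F[u_\ell+v]$ with $v=\Gamma*f$. The contraction estimate gives $|v|_y\lesssim\sum_xe^{-2|x-y|}|\bar F[u_\ell]|'_x$. By Lemma 6.3, $\sum_{\Lambda_{z'}}|v|_y\lesssim\ell^{D/2}\eta h$ for every $z'$. Since $\bar F[0]=0$, also $\|u_\ell\|+\|v\|\lesssim\ell^{-\alpha}h$. Therefore
$$\mathbf B^0(\bar F)[u_\ell]=\bar F_1v+E,\qquad|E|'_y\lesssim A\ell^{-\alpha}|v|^*_y .$$
Test against $\ell^{-D/2}\psi^\ell$ and use (6.3) to get the stated bound. As $S_\ell$ expands $\mathcal R$ and commutes with $P$, this bound forces $P\mathbf B^0(\bar F)=0$. ∎

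## 7. Fluctuations of rescaled forces

**Lemma 7.1.** *Let $X_y$ be centered random variables in a Hilbert space, indexed by at most $n$ points of $\mathbb L$ that are distinct modulo the period. Let $q$ be even. Suppose that $\|X_y-\mathbb E[X_y|\mathfrak F(y,r)]\|_k\le m_ke^{-r/2}$ for all $r\ge0$ and all even $k\le q$. Then*
$$\Big\|\sum_yX_y\Big\|_q\lesssim\begin{cases}A\sqrt{qn}&\text{if }m_k\le A\sqrt k,\\ A(\sqrt{qn}+q)&\text{if }m_k\le Ak,\\ \sqrt{qn}\,m_2+qn^{1/4}m_q&\text{always.}\end{cases}$$

*Proof.* Write $X_y$ as the sum over integers $r\ge1$ of $\mathbb E[X_y|\mathfrak F(y,r)]-\mathbb E[X_y|\mathfrak F(y,r-1)]$. For fixed $r$ these variables split into $O(r^{1+d})$ independent families. The factor $e^{-r/2}$ makes the sum over $r$ converge, so we may assume independence.

After symmetrization, expand the $q$-th power and bound scalar products by products of norms. For every $t>0$ this gives
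$$\Big\|\sum_yX_y\Big\|_q\lesssim\frac qt\exp\Big(\frac nq\Upsilon(t)\Big),\qquad\Upsilon(t)=\log\Big(1+\sum_{k=2,4,\dots,q}\frac{(tm_k)^k}{k!}\Big).$$
In the first case $\Upsilon\lesssim A^2t^2$, and we take $At=\sqrt{q/n}$. In the second case the same bound holds for $At\le1/4$, and we take $At=\min(1/4,\sqrt{q/n})$. In general $\Upsilon\lesssim t^2m_2^2+t^4m_q^4$ for $tm_q\le1$, and we take $t=\min(\sqrt{q/n}/m_2,\,n^{-1/4}/m_q)$. ∎

**Definition 7.2.** For centered, jointly stationary distributions $\zeta,\zeta'$ with finite $[\![\cdot]\!]_2$, let $\operatorname{cov}(\zeta,\zeta')$ be the integral of their covariance over time and one spatial period. Set $\operatorname{var}\zeta=\operatorname{cov}(\zeta,\zeta)$.

Covariances decay exponentially, so $|\operatorname{cov}(\zeta,\zeta')|\lesssim[\![\zeta]\!]_2[\![\zeta']\!]_2$. This form is symmetric, non-negative and invariant under $S_\ell$.

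**Lemma 7.3.** *Let $Y$ be a centered random force and let $q$ be even.*

*(A) $[\![S_\ell Y]\!]_{\le q}\lesssim[\![Y]\!]_{\le q}$. If $Y[0]=0$, there is an extra factor $\ell^{-\gamma}$.*

*(B) If $[\![Y]\!]_k\le Ak$ for even $k\le q$, then $[\![S_\ell Y]\!]_q\lesssim A(\sqrt q+q\ell^{-\gamma})$.*

*(C) $[\![S_\ell Y]\!]_q\lesssim\sqrt q\,[\![Y]\!]_2+q\ell^{-\gamma}[\![Y]\!]_q$.*

*(D) If $Y[0]$ is stationary, then $[\![S_\ell Y]\!]_2\lesssim(\operatorname{var}Y[0])^{1/2}+\ell^{-\gamma}[\![Y]\!]_2$.*

*Proof.* First let $Y[0]=0$ and normalize $h=1$. Degrees above $m_0$ are handled by the triangle inequality. The contribution of degree $1\le m\le m_0$ to $\langle S_\ell Y[u],\psi\rangle$ is
$$\ell^{\sigma-(m-1)\alpha}\,\ell^{-D}\sum_{y\in\Lambda_z}Y_{m,y}(\psi^\ell,u^\ell,\dots,u^\ell), \tag{7.1}$$
where $Y_{m,y}(v_0,\dots,v_m)$ is the $m$-th Taylor coefficient of $Y$, evaluated on $v_1,\dots,v_m$ and tested against $\chi_yv_0$. Decompose $\psi^\ell$ and $\varphi^\ell$ by Lemma 6.1. Decompose $b^\ell$ into the constant $b^\ell(\bar y)$ and a remainder. These two parts have seminorms $\lesssim e^{-c|t_y|/2}$ and $\lesssim\ell^{-\beta}e^{-c|t_y|/2}$. There are three kinds of terms.

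*Terms with polynomials only.* They have the form $\sum_yg(\delta_\ell^{-1}y)X_y$. Here $X_y$ is $Y_{m,y}$ evaluated on monomials, and $g$ is a product of derivatives of $\psi$ and $\varphi$. The function $g$ is bounded in the algebra $H^1_tH^{s-\lfloor\sigma\rfloor}_{\bar x}$, on which point evaluations are bounded. Lemma 7.1 in the dual space bounds the supremum over $g$ by $\ell^{D/2}\sqrt q\,[\![Y]\!]_{\le q}$ in $L^q$. The resulting factor in (7.1) is at most $\ell^{\sigma-D/2}=\ell^{-\alpha}$.

*Terms with a deterministic gain.* One non-polynomial argument gains $\ell^{-\sigma}$ in the average over $y$. For $\omega$ this follows from the Cauchy–Schwarz inequality, and for $e^{-c|t_y|/2}$ from the triangle inequality in $L^q$. There is a further gain $\ell^{-\gamma}$ if $m\ge2$, if a remainder occurs, if both arguments are non-polynomial, or if the polynomial argument is the non-constant part of $\pi_y$.

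*The remaining terms.* They have $m=1$ and are
$$\psi^\ell(y)Y_{1,y}(1,I_y^\varphi),\qquad\varphi^\ell(y)Y_{1,y}(I^\psi_y,1),\qquad\psi^\ell(y)b^\ell(\bar y)Y_{1,y}(1,(0,1)).$$
Cut each time layer of $\Lambda_z$ into spatial blocks of side $\sqrt\ell$. Evaluate $\psi^\ell,\varphi^\ell,b^\ell$ and $I_y$ at the center of the block instead of at $\bar y$. The error has the gain $\ell^{-\sigma-\beta/2}$. Now apply Lemma 7.1 to the block sums of $Y_{1,y}(1,\cdot)\in\mathcal K^*$, of $Y_{1,y}(\cdot,1)\in\mathcal K^*$, and of the scalars $Y_{1,y}(1,(0,1))$. This gains $\ell^{-d/4}$ in addition to $\ell^{-\sigma}$.

This proves (A) when $Y[0]=0$, and (B)–(D) follow from it in that case.

It remains to treat a force $\zeta$ independent of $u$. Then $S_\ell\zeta=\ell^{-D/2}\sum_yX_y$ on $B_z$, where $X_y:\psi\mapsto\langle\zeta,\chi_y\psi^\ell\rangle$ has Hilbert norm $\lesssim|\zeta|'_y$. So (A)–(C) are the three cases of Lemma 7.1.

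For (D), replace $X_y$ by $\langle\zeta,\chi_y\rangle e_y$, where $e_y$ is evaluation at $\delta_\ell^{-1}y$. By Lemma 7.1 the error is $O(\ell^{-\gamma}[\![\zeta]\!]_2)$. Expand the square of the main term. We have $\|e_y-e_{y'}\|\lesssim\ell^{-2\gamma}(1+|y-y'|)$, and covariances decay exponentially. So we may replace $\langle e_y,e_{y'}\rangle$ by $\|e_y\|^2$ at the cost $O(\ell^{-2\gamma}[\![\zeta]\!]_2^2)$. The sum over $y'$ then gives a constant multiple of $\operatorname{var}\zeta$. ∎

**Lemma 7.4.** *Let $\bar F$ be invariant with $\|\bar F\|\lesssim\eta h$, let $\mathbf L=\mathrm D\mathbf B^0(\bar F)$, and let $Y$ be centered. Then*
$$[\![S_\ell\mathbf LY]\!]_{\le q}\lesssim\big(\eta\ell^{-\gamma}+\|P\bar F\|/h\big)[\![Y]\!]_{\le q}.$$
*If $P\bar F=0$, then $\operatorname{cov}(\zeta,(\mathbf LY)[0])=0$ whenever $\zeta$ and $Y[0]$ are jointly stationary.*

*Proof.* By (5.1), replacing $\bar F$ by $\bar F-P\bar F$ changes $\mathbf L$ by $O(\|P\bar F\|/h)$. So let $P\bar F=0$. The part of $\mathbf LY$ that vanishes at $u=0$ is covered by Lemma 7.3(A). Differentiating the fixed point equation gives
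$$(\mathbf LY)[0]=\bar F_1v,\qquad v=\Gamma(1-\bar F_1\Gamma)^{-1}Y[0],\qquad|v|_y\lesssim|Y|_y^* .$$
Apply (6.3) and then Lemma 7.1 in each set $\Lambda_{z'}$ to get the bound. The last claim follows from $\int\bar F_1w=0$ with $w=\mathbb E[\langle\zeta,\chi\rangle v]$. ∎

For centered random forces let $t(y_1,y_2,y_3)$ be the supremum of $|\mathbb E\,\Theta(Y_1,Y_2,Y_3)|$ over trilinear forms $\Theta$ bounded by $\prod_i|Y_i|_{y_i}$. Set
$$\mathcal T(Y_1,Y_2,Y_3)=\sup_{y_1\in\mathbb L}\sum_{y_2,y_3}t(y_1,y_2,y_3),$$
where $y_2,y_3$ run over $\mathbb L$ modulo the period.

**Lemma 7.5.** *We have $\mathcal T(Y_1,Y_2,Y_3)\lesssim\prod_i[\![Y_i]\!]_4$. Suppose that each $\mathbf L_i$ is zero or is as in Lemma 7.4. If $M$ is large and $\eta$ is small, then replacing each $Y_i$ by $S(1+\mathbf L_i)Y_i$ reduces $\mathcal T$ at least by a factor $2$.*

*Proof.* If the three points have diameter $r$, one of them is at distance at least $r/2$ from the other two. Replace each $Y_i$ by its conditional expectation on $\mathfrak F(y_i,r/4-1)$. The expectation then vanishes, and the error decays exponentially in $r$. This proves the first bound.

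By (5.1) the maps $1+\mathbf L_i$ multiply $\mathcal T$ by at most $(C+C_M\eta)^3$. By (6.2) the maps $S$ multiply it by at most $CM^{-3D/2}M^D$, where $M^D$ comes from the sum over the first point. ∎

## 8. Effective force at stationarity

### 8.1. The flow

Rescaling the microscopic variables by a factor in $[1,M)$ preserves our assumptions. So we may assume that $L=M^N$. Given $1\le h\le M^{\kappa N}$, set
$$h_j=\min(h,M^{\kappa j}),\qquad\Sigma_j=\sum_{i=j}^Nh_i^{-2}\lesssim Nh^{-2}+M^{-2\kappa j}.$$
Forces with index $j$ have radius $h_j$.

Let $J$ be the kernel of $(1-10^{-4}\Delta)^{-\lceil\sigma/2\rceil}$. It decays exponentially at a rate above $50$, and $\partial^aJ\in L^1$ for $|a|<\sigma$. Put
$$Z_N[\varphi,b]=\eta^2\,\delta_{t=0}\otimes(J*b),\qquad Z_j=S^{N-j}Z_N,\qquad\xi_j=S^{N-j}\xi_\nu .$$
Then $\|Z_j\|\lesssim\eta^2h_j$. For fixed $j$, $Z_j$ converges in norm to $\eta^2\delta_{t=0}\otimes b$ as $\nu\to0$.

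Let $\hat\xi$ be $\xi_\nu$ truncated at the levels $\pm h$. Suppose that $V$ is holomorphic with $|V|\le\delta h$ on the polydisc of radius $\rho_0h$, where $\rho_0$ is a large constant and $\delta$ is small. Define $W[u]\in L^\infty$ and the effective forces by
$$W[u]=V\big(\partial(\varphi+K*(\hat\xi+Z_N[u]+W[u]))\big), \tag{8.1}$$
$$F_N=\xi_N+Z_N+W,\qquad F_{j-1}=S\big(F_j+\mathbf B(F_j)\big). \tag{8.2}$$
These forces are causal, and $F_j^\circ$ is stationary.

Let $A_0\ge1$ satisfy $\|\sup_{B_0}|\xi_\nu|\|_q\le A_0\sqrt q$ for $q\le p$, and for all $q$ in the sub-Gaussian case.

**Lemma 8.1.** *For these $q$,*
$$\|W\|\lesssim\delta h,\qquad[\![W]\!]_q\lesssim\delta A_0\sqrt q,\qquad\|P\mathbb EW-PV\|\lesssim\delta^{3/2}h+\delta A_0 .$$

*Proof.* By Lemma 4.1(A), the argument of $V$ stays in the polydisc of radius $\rho_0h/2$ for complex $u,\hat\xi$ of size at most $3h$ and $|W|\le h$. Equation (8.1) is a contraction with constant $O(\delta)$ in $L^\infty$, also with the weight $e^{-50|x-z|}$. As in Lemma 5.4, we get $\|W\|\lesssim\delta h$, and $W$ is Lipschitz in $\hat\xi$ with constant $O(\delta)$ and exponential weights.

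Comparing with the noise $\hat\xi1_{B(z,r)}$ gives the second bound. Setting $\hat\xi=0$ changes $\mathbb EW$ by $O(\delta A_0)$. For $\hat\xi=0$ and $b=0$, the difference $W-V(\partial\varphi)$ is $O(\delta^2h)$ in $L^\infty$ and $O(\delta h)$ in the strong norm. It is therefore $O(\delta^{3/2}h)$ in the weak norm. ∎

### 8.2. Uniform bounds

Given $r_n,\dots,r_N\in\mathcal R$, consider the modified flow
$$F_j=r_j+(1-P\mathbb E)\Big(S^{N-j}(\xi_N+Z_N+W)+\sum_{i=j+1}^NS^{i-j}\mathbf B(F_i)\Big). \tag{8.3}$$
The flow (8.2) satisfies (8.3) with $r_j=P\mathbb EF_j$.

Let $A_1$ be a large constant multiple of $A_0$. In the general case set $p_j=p$. In the sub-Gaussian case let $p_j$ be the largest even integer below $(\eta h_j/A_1)^2$.

**Theorem 8.2.** *Suppose that $\delta\to0$ and $Nh^{-2}\to0$ as $\nu\to0$. For every $A\ge A_1^2$ there are $j_0,\nu_0$ with the following property. If $\nu\le\nu_0$, $n\ge j_0$ and $\|r_j\|\le A/h_j$ for $n\le j\le N$, then for these $j$:*

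*(A) $\|\mathbb EF_j-Z_j\|\lesssim Ah_j(\delta+\Sigma_j)$,*

*(B) $[\![F_j]\!]_{\le p_j}\le A_1$,*

*(C) $\|P\mathbb E\mathbf B(F_j)\|\lesssim(\eta A+A_1^2)/h_j$,*

*(D) $[\![F_j-\xi_j]\!]_2\le C_A(\delta+\Sigma_j^{1/2}+h_j^{-1/2})$.*

*Proof.* We use descending induction on $j$. Write $\bar F_i=\mathbb EF_i$, $Y_i=F_i-\bar F_i$ and $\mathbf L_i=\mathrm D\mathbf B^0(\bar F_i)$. For large $j_0$ and small $\nu_0$, (A) implies $\|\bar F_i\|\le\eta h_i/4$, and $p_i\ge p$. Constants $C_A$ may depend on $\eta$, $A_0$ and $A$. They always multiply quantities that are made small by the choice of $j_0$ and $\nu_0$.

*Expectations.* By (5.2),
$$\mathbb E\mathbf B(F_i)=\mathbf B^0(\bar F_i-r_i)+e_i,\qquad\|e_i\|\lesssim(\eta A+A_1^2)/h_i .$$
Lemma 6.4 gives (C). Let $a_i=\|\bar F_i-r_i-Z_i\|/h_i$. Insert the last display in (8.3) and use Lemmas 6.3, 6.4, 8.1 and the Schwarz lemma. We get
$$a_j\lesssim\delta+A\Sigma_j+\eta\sum_{i>j}M^{-\gamma(i-j)}a_i .$$
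Since $\eta$ is small and $\Sigma_i\le\Sigma_j$, this proves (A).

*Third moments.* We have
$$Y_{i-1}=S(1+\mathbf L_i)Y_i+S\tilde R_i,$$
where $\tilde R_i$ is the centered version of $R_1(Y_i)$. By (5.2), $[\![\tilde R_i]\!]_4\le C_A/h_i$. Let $\mathcal T_i=\mathcal T(Y_i,Y_i,Y_i)+\mathcal T(\xi_i,Y_i,Y_i)$. Lemma 7.5 gives $\mathcal T_{i-1}\le\mathcal T_i/2+C_A/h_i$. Hence
$$\mathcal T_i\le C_A(2^{i-N}+h_i^{-1}).$$

*Variance of the noise.* Let $\zeta_i=(Y_i-\xi_i)[0]$. Expanding $\mathbf B$ to second order gives
$$\zeta_{i-1}=S(\zeta_i+\lambda_i+Q_i+E_i).$$
Here $\lambda_i=(\mathrm D\mathbf B^0(\bar F_i-r_i)Y_i)[0]$, and $Q_i$ is the centered version of $\frac12\mathrm D^2\mathbf B^0(\bar F_i)(Y_i,Y_i)[0]$. By (5.1) and (5.2),
$$[\![Q_i]\!]_2\le C_Ah_i^{-1},\qquad[\![E_i]\!]_2\le C_Ah_i^{-2}.$$
By Lemma 7.4 the term $\lambda_i$ does not contribute to the variance. By (5.1), $|\operatorname{cov}(\zeta_i,Q_i)|\lesssim\mathcal T_i/h_i$. Therefore
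$$\operatorname{var}\zeta_{i-1}\le\operatorname{var}\zeta_i+C_A(2^{i-N}h_i^{-1}+h_i^{-2}),$$
and so
$$\operatorname{var}\zeta_j\le C_A(\delta^2+h_j^{-1}+\Sigma_j)\le1. \tag{8.4}$$
In particular $\operatorname{var}Y_j[0]\lesssim A_0^2$.

*Higher moments.* Let $q\le p_j$ be even, and let $k$ be the smallest integer with $qM^{-\gamma k}\le\eta$. Put $j'=\min(N,j+2k)$ and write
$$Y_j=S^{j'-j}Y_{j'}+\sum_{j<i\le j'}S^{i-j}(\mathbf L_iY_i+\tilde R_i).$$
If $j'=N$, the first term has norm $[\![\cdot]\!]_q\lesssim A_0\sqrt q$ by Lemma 7.3(A). Otherwise, Parts (C), (D) and (A) of that lemma give
$$[\![S^{2k}Y_{j'}]\!]_q\lesssim\sqrt q\,[\![S^kY_{j'}]\!]_2+\eta[\![S^kY_{j'}]\!]_q\lesssim\sqrt q\,(A_0+\eta A_1).$$

If $q\le p$, then by (5.2) the sum over $i$ is $\lesssim\eta\log(p/\eta)A_1\sqrt q$.

If $q>p$, we are in the sub-Gaussian case. By Lemma 7.4 the linear terms sum to $O((\eta+A\Sigma_j)A_1\sqrt q)$. We claim that $[\![\tilde R_i]\!]_{q'}\lesssim A_1^2q'/h_i$ for even $q'\le p_i$. For $q'\le p_i/2$ this is the second bound in (5.2). For larger $q'$ it follows from the first bound, since $\sqrt{q'}\gtrsim\eta h_i/A_1$. By Lemma 7.3(B) the terms $\tilde R_i$ sum to
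$$O\big(A_1^2h_j^{-1}(k\sqrt q+q)\big)=O(\eta A_1\sqrt q).$$
Here we used $\sqrt q\le\eta h_j/A_1$, $k\lesssim\log(h_j/\eta)$, and that $h_j$ is large. Taking $\eta$ small and $A_1/A_0$ large proves (B).

*Proof of (D).* Let $x_i=[\![Y_i-\xi_i]\!]_2$. Since $\mathbf B^0$ vanishes on forces independent of $\varphi$, we have $\mathrm D\mathbf B^0(Z_i)\xi_i=0$. So $[\![\mathbf L_i\xi_i]\!]_2\lesssim A_0\|\bar F_i-Z_i\|/h_i$. Lemma 7.3(D) and (5.2) give
$$x_{i-1}\le(CM^{-\gamma}+C_M\eta)\,x_i+C(\operatorname{var}\zeta_i)^{1/2}+C_A(\delta+\Sigma_i+h_i^{-1}).$$
The first coefficient is at most $1/2$, and $x_N\lesssim\delta A_0$. Now (D) follows from (8.4). ∎

For $T\in\mathbb N$ let $\Omega_{\nu,j,T}$ be the following event. For every $i$ with $j\le i\le N$, the supremum of $|F_i|_z$ over the points $z$ with macroscopic time in $[-T-2,T+2]$ is less than $\eta h_i/2$. Moreover, $|\xi_\nu|\le h$ at these times.

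**Lemma 8.3.** *If (A) and (B) of Theorem 8.2 hold for all $j\ge j_0$ and $h/H_\nu\to\infty$, then*
$$\lim_{j\to\infty}\limsup_{\nu\to0}\mathbb P(\Omega^c_{\nu,j,T})=0 .$$

*Proof.* There are $O(M^{iD})$ cells at scale $i$. In the general case, Markov's inequality bounds the probability by a constant times
$$\sum_{i\ge j}M^{iD}h_i^{-p}\lesssim M^{-jD}+L^Dh^{-p}.$$
In the sub-Gaussian case use the moment of order a small multiple of $p_i$. This gives $\sum_{i=j}^NM^{iD}e^{-c'h_i^2}$ with $c'>0$, and $h^2/N\to\infty$. ∎

### 8.3. Renormalization conditions

Let $\mathcal N_\nu$ be weak. By a diagonal argument choose $h$ with $h/H_\nu\to\infty$ and $h\le H_\nu^{5/4}$, such that
$$|\mathcal N_\nu|\le\delta_\nu^2h\quad\text{on the polydisc of radius }\rho_0h,\qquad\delta_\nu=(H_\nu/h)^2 .$$

**Lemma 8.4.** *For every $A'$ there is $A$ such that, with $j_0,\nu_0$ as in Theorem 8.2 and $\nu_0$ decreased if necessary, the following holds. For $n\ge j_0$ and $r\in\mathcal R$ with $\|r\|\le A'/h_n$, there is $\mathcal C\in\mathcal R$ with $\|\mathcal C\|\le\delta_\nu h$ such that the flow (8.2) for $V=\mathcal N_\nu+\mathcal C$ satisfies*
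$$P\mathbb EF_n=r,\qquad\|P\mathbb EF_j\|\le A/h_j\quad(n\le j\le N).$$

*Proof.* Consider the compact convex set of $(\mathcal C,r_n,\dots,r_N)$ with $\|\mathcal C\|\le\delta_\nu h$ and $\|r_j\|\le A/h_j$. Using the modified flow (8.3), define a continuous map by
$$\mathcal C\mapsto r_N+\mathcal C-P\mathbb EW,\qquad r_j\mapsto S^{n-j}r-\sum_{n<i\le j}S^{i-j}P\mathbb E\mathbf B(F_i).$$
By Lemma 8.1 the first component has norm $o(\delta_\nu h)$. For $i\le j$ the map $S^{i-j}$ on $\mathcal R$, from radius $h_i$ to radius $h_j$, has norm
$$\lesssim M^{-\gamma(j-i)}(h_j/h_i)^{m_0}\le M^{-\gamma(j-i)/2}\,h_i/h_j, \tag{8.5}$$
provided $\kappa(m_0+1)\le\gamma/2$. By Theorem 8.2(C) the new $r_j$ has norm $\lesssim(A'+\eta A+A_1^2)/h_j$. So the set is mapped to itself if $A$ is a large multiple of $A'+A_1^2$. Brouwer's theorem gives a fixed point, and at a fixed point (8.3) coincides with (8.2). ∎

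The bound $\|\mathcal C\|\le\delta_\nu h=H_\nu^2/h$ implies that these counterterms form a weak family.

## 9. Probabilistic analysis

For $\nu=0$ set $N=\infty$, $h_j=M^{\kappa j}$ and $Z_j=\eta^2\delta_{t=0}\otimes b$, and let $\xi_j$ be the rescaled white noise. We add the index $\nu$ where needed.

**Theorem 9.1.** *There are forces $F_{0,j}$, $j\ge0$, which are functions of $\Xi_0$ and satisfy the recursion in (8.2), with the following properties.*

*(A) Almost surely, for every $T$, the event $\Omega_{0,j,T}$ occurs for all large $j$. Moreover $|F_{0,j}-\xi_j-Z_j|_z\le1$ on the corresponding time window for all large $j$.*

*(B) Consider a polynomial model, or a weak family with suitable weak counterterms. Then $|F_{\nu,j}-F_{0,j}|_z\to0$ in probability for all $j,z$, and the conclusion of Lemma 8.3 holds.*

Write $\|X\|_{L^q}=\sup_z\||X|_z\|_q$. By (6.2) and Lemma 5.6, one step of (8.2) has Lipschitz constant at most $CM^{D/2}\le M^D$ in this norm. The estimate is local, with exponential weights.

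The covariance bound of Assumption 3.1 shows that $\xi_{\nu,j}$ is bounded in $L^2(\mathbb P;H^{-3/4}_tH^{1-s}_{\bar x})$ locally. By compact embedding, Assumption 3.2 and Lemma 7.3(A), we get $\||\xi_{\nu,j}-\xi_{0,j}|_z\|_q\to0$ for all $j,z,q$.

### 9.1. Polynomial models

Take $h=M^{\kappa N}$ and use the general case of Theorem 8.2. In this subsection constants may depend on $q$, $\eta$, the model and the order of the expansion.

Omit the truncations and expand (8.1), (8.2) formally with $V=\sum\lambda^iV^i$. This gives
$$\xi_j+Z_j+\sum_{i\ge1}\lambda^iF^i_j,\qquad F^i_{j-1}=S(F_j^i+\mathbf B^i_j),$$
where $\mathbf B^i_j$ is the coefficient of $\lambda^i$ in the Taylor series of $\mathbf B^0$ at zero. The force $F^i_j$ is a polynomial in $u$ of degree at most $im_\flat$. Choose $\theta'\in(3\theta/4,\theta)$ such that $\varrho+i\theta>0$ implies $\varrho+i\theta'>0$ for all monomials and all $i\ge1$.

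**Lemma 9.2.** *In norms of radius one, $|\!|\!|F^i_{\nu,j}|\!|\!|_q\lesssim M^{-i\theta'j}$. There are functions $F^i_{0,j}$ of $\Xi_0$, depending only on the fixed parameters, which satisfy the same recursion and bounds and for which $\||F^i_{\nu,j}-F^i_{0,j}|_z\|_q\to0$.*

*Proof.* As in [3], we use ascending induction on $i$ and descending induction on the degree $m$ in $\varphi$. For $b=0$,
$$F^\sharp[\varphi]=F_{j=0}[\varphi+(G-G_1-K)*F^\sharp[\varphi]]$$
as formal series. Hence the components of degree $m$ of
$$\mathbf B^i_j,\qquad F_N^i-V^i,\qquad F^{\sharp,i}-F^i_{j=0}$$
are finite multilinear expressions in the noise, $Z$ and earlier components, whose orders add up to $i$.

By (5.1), Hölder's inequality and the induction hypothesis, $|\!|\!|\mathbf B^i_j|\!|\!|_q\lesssim M^{-i\theta'j}$. In the same way $|\!|\!|F_N^i-V^i|\!|\!|_q\lesssim L^{-i\theta'}$.

To compute $P^i\mathbb E(F^{\sharp,i}-F^i_{j=0})$ we evaluate on polynomials of total degree less than $\sigma$. Under the multilinear maps the growth exponents add. By Lemma 4.1(B), convolution with $G-G_1-K$ preserves growth of order less than $\sigma$. So this quantity is bounded and depends continuously on the earlier components. The renormalization conditions therefore determine $r^i=P^i\mathbb EF^i_{j=0}$, which is bounded and converges as $\nu\to0$.

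The recursion now gives
$$F^i_j=(1-P^i\mathbb E)\Big(S^{N-j}F_N^i+\sum_{l=j+1}^NS^{l-j}\mathbf B^i_l\Big)+S^{-j}r^i-\sum_{l=1}^jS^{l-j}P^i\mathbb E\mathbf B_l^i. \tag{9.1}$$
By Lemmas 6.3 and 7.3(A), $S^k(1-P^i\mathbb E)$ has norm $\lesssim M^{k\rho_i}$ for some $\rho_i<i\theta'$. The map $S^{-k}P^i$ has norm $\lesssim M^{-ki\theta}$. The force $(1-P^i\mathbb E)F_N^i$ is $O(L^{-i\theta'})$ by Definition 3.3. Summing geometric series proves the bound. The case $j=N$ shows that all coefficients of $V^i$ are $O(L^{-i\theta'})$.

For $\nu=0$ define $F^i_{0,j}$ by (9.1) with $N=\infty$ and without the term $F^i_N$. For fixed $j$ that term tends to zero, and the series converge uniformly in $\nu$. Convergence follows term by term. ∎

Assume $\kappa m_\flat\le\theta/4$. At radius $h_j$ we then have $\|F^i_j\|_{L^q}\lesssim M^{-i\theta j/2}$. Fix $i_*\ge i_\flat$ with $i_*\theta/4\ge2D+1$ and set
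$$\hat F_j=\xi_j+Z_j+\sum_{i=1}^{i_*}F^i_j .$$

**Lemma 9.3.** *For $\nu\ge0$ and all $q$,*
$$\big\|\hat F_{j-1}-S(\hat F_j+\mathbf B(\hat F_j))\big\|_{L^q}\lesssim M^{-2Dj}.$$
*For $\nu>0$ also $\|F_N-\hat F_N\|_{L^q}\lesssim M^{-2DN}$.*

*Proof.* Let $\rho=M^{\theta j/4}$. Define a cutoff $c(x)$ as in Definition 5.5, using the quantity $|\xi_j|_y+\sum_i\rho^i|F^i_j|_y$ and the threshold $\eta^2h_j$. This quantity has bounded moments of all orders. So $c\ne1$ on a given cell with probability $O(M^{-Cj})$ for every $C$. Multiplying $\xi_j$ and the $F_j^i$ by $c$ therefore changes $\mathbf B(\hat F_j)$ and $\mathbf B_j^i$ by $O(M^{-Cj})$ in $L^q$.

After this multiplication, the force $Z_j+c(\xi_j+\sum\lambda^iF_j^i)$ has norm $O(\eta^2h_j)$ for $|\lambda|\le\rho$. So $\mathbf B=\mathbf B^0$ on it, and this is holomorphic in $\lambda$. By Cauchy's estimate the Taylor remainder of order $i_*$ at $\lambda=1$ is $O(h_j\rho^{-i_*})$. The same argument applies to (8.1), with $\hat\xi$ in the role of the cut-off noise. ∎

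For $\nu>0$, Lemma 9.3 and the Lipschitz constant $M^D$ give
$$\|F_j-\hat F_j\|_{L^q}\lesssim M^{-2Dj}. \tag{9.2}$$
For $\nu=0$, start the flow from $\hat F_n$ at scale $n$. By the same estimates these flows converge as $n\to\infty$. The limit $F_{0,j}$ satisfies (9.2), and Theorem 9.1(A) follows from the Borel–Cantelli lemma.

Let $d_j=\sup_z\limsup_\nu\||F_{\nu,j}-F_{0,j}|_z\|_2$. Lemma 9.2 and (9.2) give $d_j\lesssim M^{-2Dj}$. The local Lipschitz estimate and dominated convergence give $d_{j-1}\le M^Dd_j$. Hence $d_j=0$ for all $j$. Finally, (9.2) implies
$$\|P\mathbb EF_{\nu,j}\|\le A'/h_j\qquad(0\le j\le N) \tag{9.3}$$
for some $A'$. So Theorem 8.2 and Lemma 8.3 apply. This proves Theorem 9.1(B) for polynomial models.

### 9.2. Weak non-linearities

Let $F'$ be the flow of a polynomial model driven by the same noise $\xi_\nu$. Fix a large $n$. By (9.3) and Lemma 8.4 we can choose $\mathcal C_\nu$ such that the flow $F$ for $\mathcal N_\nu+\mathcal C_\nu$ satisfies $P\mathbb EF_n=P\mathbb EF'_n$. The constants below do not depend on $n$.

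Fix $n'>n$, and take $\nu$ so small that both flows have radii $M^{\kappa j}$ for $j\le n'$. Put $X_j=F_j-F_j'$ and $E_j=\mathbf B(F_j)-\mathbf B(F_j')$. For $n\le j\le n'$,
$$X_j=(1-P\mathbb E)\Big(S^{n'-j}X_{n'}+\sum_{j<i\le n'}S^{i-j}E_i\Big)-\sum_{n<i\le j}S^{i-j}P\mathbb EE_i .$$
The maps $S^k(1-P\mathbb E)$ are uniformly bounded in $|\!|\!|\cdot|\!|\!|_2$ by Lemmas 6.3 and 7.3(A). The last sum is controlled by (8.5). Let
$$x=\max_{n\le j\le n'}M^{\kappa(j-n)/4}|\!|\!|X_j|\!|\!|_2 .$$
Lemma 5.8 and $\kappa p\ge4D$ give
$$x\lesssim\eta x+M^{\kappa(n'-n)/4}|\!|\!|X_{n'}|\!|\!|_2+C_AM^{-(2D-\kappa)n}.$$
By Theorem 8.2(A) and (D), $\limsup_\nu|\!|\!|X_{n'}|\!|\!|_2\le C_AM^{-\kappa n'/2}$. Absorb $\eta x$ and let $n'\to\infty$. For all small $\nu$ we get $\|X_n\|_{L^2}\le CM^{-(2D-\kappa)n}$. The Lipschitz estimate then yields
$$\|X_j\|_{L^2}\le CM^{-Dj-(D-\kappa)n},\qquad0\le j\le n. \tag{9.4}$$

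Now let $n=n(\nu)$ tend to infinity so slowly that (9.4) holds. Then $F_{\nu,j}-F'_{\nu,j}\to0$ for every $j$. By (9.3), (9.4) and Lemma 8.4, the bound $\|P\mathbb EF_j\|\le A/h_j$ holds for all $j$ with a fixed $A$. So Theorem 8.2 and Lemma 8.3 apply. This completes the proof of Theorem 9.1. ∎

## 10. Deterministic analysis

We now write everything in macroscopic variables. Let
$$K_j=(\hat\chi\circ\delta_{M^j})G,\qquad\bar G_j=G-K_j,\qquad\Gamma_j=K_{j-1}-K_j,\qquad\|u\|_j=\|u_{M^j}\| .$$
Fields are real and periodic. The forces $F_j$ are transported to these variables, and seminorms of $F_j$ refer to scale $j$.

### 10.1. Reconstruction of the field

Given $(\varphi_j,b)$ of norm $\|\cdot\|_j$ less than $h_j$, define for $i>j$
$$f_i=(\mathbf TF_i)[\varphi_{i-1}+\Gamma_i*f_i,\,b],\qquad\varphi_i=\varphi_{i-1}+\Gamma_i*f_i .$$
This is well defined by Lemma 5.4, and
$$\|\varphi_i\|_i\le8^{j-i}\|\varphi_j\|_j+C\eta h_i .$$
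On $\Omega_{\nu,j,T}$ with $j\ge1$, no truncation is active for $|t|<T+3/2$. Let $f=F_j[\varphi_j,b]$. By (8.2), for $|t|<T+1$,
$$f=f_i=F_i[\varphi_i,b],\qquad\Phi:=\varphi_j+K_j*f=\varphi_i+K_i*f. \tag{10.1}$$
For $\nu>0$, (8.1) shows that in this region
$$f=\Xi_\nu+\eta^2\delta_{t=0}\otimes(J_\nu*b)+V_\nu(\partial\Phi), \tag{10.2}$$
where $J_\nu$ and $V_\nu$ are rescaled. We choose $b=b_\nu$ with $\eta^2J_\nu*b_\nu=\phi_\nu$, and $b_0=\eta^{-2}\phi_0$. By Assumption 3.2, $b_\nu\to b_0$ in $C^\beta$ in probability.

Test (10.1) against a test function of unit mass at scale $M^{-i}$. The result is $O(M^{i\alpha}h_i)$. For $\nu>0$ we also have $|\Phi|\lesssim L^\alpha h$, which covers the scales below $L^{-1}$. Hence $\Phi$ is bounded in $\mathcal C^{-\alpha-\kappa}$ uniformly in $\nu$. So convergence of such fields as distributions implies local convergence in $\mathcal C^{-\alpha-2\kappa}$.

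Let $\psi_i$ be the fields $\varphi_i$ obtained from $j=0$, $\varphi_0=0$, $b=0$. Define the stationary fields
$$\Psi_\nu=\psi_N+K_N*(\hat\xi+W[\psi_N,0]),\qquad\Psi_0=\lim_{i\to\infty}\psi_i .$$
The limit exists by (10.1) and Theorem 9.1(A). On $\Omega_{\nu,j,T}$, for $|t|<T+1$,
$$\Psi_\nu=\psi_j+K_j*g,\qquad g=F_j[\psi_j,0].$$
There $g$ does not depend on $j$. Set
$$e=Q\Psi_\nu-g=Q\psi_j-(Q\bar G_j)*g,\qquad w=-G*(1_{t>0}\,e).$$
By Lemma 4.1, $e\in L^2_tH^k_{\bar x}$ for all $k$. So $w\in H^1_tH^k_{\bar x}$ up to time $T$, and $w=0$ for $t\le0$. For fixed $j$, the objects $\psi_j,g,w$ depend continuously on $F_1,\dots,F_j$ in the local seminorms.

### 10.2. Local solution theory

Work on $\Omega_{\nu,j,T}$ and assume $\|b\|_j<h_j/2$. Write $U^\tau(t)=U(\min(t,\tau))$. This operation is bounded in $\|\cdot\|_j$ by a universal constant $C_0\ge1$, and $U^\tau$ is continuous in $\tau$. For $0\le\tau\le T$ and $U$ vanishing for $t\le0$, define
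$$\mathcal V_\tau(U)=\big(w+\bar G_j*(F_j[\psi_j+U,b]-g)\big)^\tau .$$
By causality, $F_j[\psi_j+U,b]-g$ is supported in $t\ge0$.

Let $c_0=1/(4C_0)$. Let $\tau_{j,T}$ be the supremum of those $\tau\le T$ for which every $\mathcal V_{\tau'}$, $\tau'\le\tau$, has a fixed point $U_{\tau'}$ with $\|U_{\tau'}\|_j<c_0h_j$.

**Lemma 10.1.** *We have $\tau_{j,T}>0$, and the fixed points are unique and agree on common intervals. A fixed point with $\|U_\tau\|_j<c_0h_j$ persists and varies continuously under small changes of $\tau,F_j,\psi_j,w,b$. If $\tau_{j,T}<T$, then $\sup_{\tau<\tau_{j,T}}\|U_\tau\|_j=c_0h_j$.*

*Proof.* In the units of scale $j$, use the weighted norm $\sup_ze^{-t_z}|U|_z$. On fields that vanish for $t\le0$ and are constant in time after $T$, it is equivalent to the original norm. By Lemma 5.3, $F_j$ is Lipschitz in this norm with constant $O(\eta)$ on the time window, for $\|U\|_j\le h_j/4$. By Lemma 4.1(B), convolution with the causal kernel $\bar G_j$ is bounded from forces to fields in the weighted norms, uniformly in $j$ and $T$. So $\mathcal V_\tau$ has Lipschitz constant at most $1/2$ on this ball.

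This gives uniqueness. It also gives persistence, since a small weighted ball around the fixed point is mapped to itself by the perturbed map. Consistency follows because $U_\tau^{\tau'}$ lies in the ball and is a fixed point of $\mathcal V_{\tau'}$ by causality. Since $0$ is a fixed point of $\mathcal V_0$, we have $\tau_{j,T}>0$.

Suppose that $\tau_{j,T}<T$ and that the supremum is smaller than $c_0h_j$. The bounded $H^1$ norms imply that $U_\tau$ converges as $\tau\uparrow\tau_{j,T}$. The limit is a fixed point and can be continued, which is a contradiction. ∎

For a fixed point $U_\tau$, define $f$ and $\Phi$ by (10.1) with $\varphi_j=\psi_j+U_\tau$. For $t<\tau$,
$$\Phi-\Psi_\nu=w+G*(f-g). \tag{10.3}$$
Hence $Q\Phi=f$ for $0<t<\tau$. If $\nu>0$, then (10.2) and (10.3) show that $\Phi$ is a mild solution with initial value $\Psi_\nu(0)+\phi_\nu$ and bounded $\partial\Phi$. By uniqueness of mild solutions, $\Phi=\Phi_\nu$ and $T_\nu>\tau$.

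### 10.3. Construction of the maximal solution

For $\nu=0$ let $T_0$ be the supremum of $\tau_{j,T}$ over all $j,T\ge1$ such that $\Omega_{0,j,T}$ occurs and $\|b_0\|_j<h_j/2$. By Theorem 9.1(A), $T_0>0$ almost surely.

**Lemma 10.2.** *The local solutions for $\nu=0$ agree and define $\Phi_0$ on $t<T_0$. Every family in Theorem 9.1(B) converges to $(\Psi_0,T_0,\Phi_0)$.*

*Proof.* First, $\mathbb P(\Omega_{0,j,T}\setminus\Omega_{\nu,j,T})\to0$. Indeed, the conditions at scales above a large $j'$ fail with small probability by Lemma 8.3. The finitely many remaining conditions are open, and the forces converge.

It follows from Sec. 10.1 that $\Psi_\nu\to\Psi_0$. Now fix $\tau$ and consider the event on which the pair $(j,T)$ is admissible for $\nu=0$ and $\tau<\tau_{j,T}$. By Lemma 10.1, on this event $\mathcal V_\tau$ has a fixed point for $\nu>0$ with probability tending to one, and the fixed points converge in probability. So $T_\nu>\tau$, and by (10.1) $\Phi_\nu$ converges to the local solution on $t<\tau$.

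Applying this to one polynomial model, with mollified $\Xi_0$ and $\phi_0$, shows that the local solutions agree almost surely. The event $\{\tau<T_0\}$ is a countable union of events of the above form. ∎

**Lemma 10.3.** *Theorem 3.6(A) holds.*

*Proof.* Fix $\tau<\tau_{j,T}$. Write $f-g=\delta_{t=0}\otimes\phi_0+f^\circ$, and for $i\ge j$ set
$$X_i=(\bar G_i*f^\circ)^\tau,\qquad n_i=M^{i\alpha}\|X_i\|_i .$$
By (10.1), for $t<\tau$,
$$\varphi_i-\psi_i=w+\bar G_i*(\delta_{t=0}\otimes\phi_0)+X_i .$$
By Lemma 4.1(C), convolution with $Q\bar G_i$ maps bounded functions to fields, and
$$M^{i\alpha}\|(Q\bar G_i)*v\|_i\lesssim\|v\|_\infty. \tag{10.4}$$
Apply this to $v=G*(\delta_{t=0}\otimes\phi_0)$. It gives $M^{i\alpha}\|(\varphi_i-\psi_i)^\tau\|_i\lesssim n_i+C$ with a finite random $C$.

Let $W_i=F_{0,i}-\xi_i-Z_i$. By causality, for large $i$ and $t<\tau$,
$$f^\circ=W_i[\psi_i+(\varphi_i-\psi_i)^\tau,b_0]-W_i[\psi_i,0].$$
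By Theorem 9.1(A) and Lemma 5.3, $W_i$ has Lipschitz constant $O(h_i^{-1})$ on the time window. Since $X_{i+1}-X_i=(\Gamma_{i+1}*f^\circ)^\tau$,
$$M^{i\alpha}\|X_{i+1}-X_i\|_i\lesssim h_i^{-1}(n_i+C).$$
By (6.1), $M^{i'\alpha}\|\cdot\|_{i'}\lesssim M^{i\alpha}\|\cdot\|_i$ uniformly in $i'\ge i$. As $\sum h_i^{-1}<\infty$, Gronwall's inequality shows that $n_i$ is bounded. So $X_i$ converges uniformly. By (10.3),
$$\Phi_0-\Psi_0=w+G*(\delta_{t=0}\otimes\phi_0)+\lim_iX_i .$$
This function is continuous on $[0,\tau]\times\mathbb T$ and has initial value $\phi_0$.

Now let $T_0<\infty$ and take $T>T_0$. For all large $j$ we have $\tau_{j,T}\le T_0<T$. By (10.3),
$$U_\tau=\big(w+(Q\bar G_j)*(\Phi_0-\Psi_0-w)\big)^\tau .$$
Lemma 10.1 and (10.4) give
$$c_0h_jM^{j\alpha}\lesssim C+\sup_{t<T_0}|\Phi_0-\Psi_0| .$$
Letting $j\to\infty$ shows that the supremum is infinite. ∎

## 11. Explosion above the threshold

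*Proof of Theorem 3.7.* We use the classical test function method of Kaplan. Let $h=c^{-1/(m-1)}\sqrt{\log L}$ and $\psi=\underline\Phi/h$. Relevant monomials have degree less than $m$, and $\mathcal C_\nu$ is weak. So for small $\nu$,
$$Q\psi\ge\tfrac12\psi^m-1+\xi_\nu/h .$$
Write $\sigma=2k+\sigma'$ with an integer $k$ and $0<\sigma'\le2$. Let $w$ be the probability density on $\mathbb R^d$ proportional to $(1+|\bar x|^2)^{-(d+\sigma')/2}$, with the Euclidean norm. All derivatives of $w$ are $O(w)$. The singular integral representation of $(-\Delta)^{\sigma'/2}$ for $\sigma'<2$ then gives $|(-\Delta)^{\sigma/2}w|\lesssim w$.

Put $y=\int w\psi\,d\bar x$ and $X=\int w\,\xi_\nu\,d\bar x$. By Young's and Jensen's inequalities,
$$y'\ge\tfrac14y^m-C_1+X/h \tag{11.1}$$
as long as the solution exists. For $\sigma\le2$ a relevant monomial contains at most one derivative, which can be moved onto $w$. So in that case (11.1) also holds with only the term $\underline\Phi^m$ in $\mathcal N_\nu$.

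Choose $C_2$ with $\int_{\mathbb R}(y^m/4+C_2)^{-1}dy<1$. If $X\ge(C_1+C_2)h$ throughout a time interval of length one, the solution cannot exist beyond this interval, whatever its earlier values.

There is $R$, independent of $\nu$, such that $\inf_{[0,1]}X\ge-R$ with probability at least $1/2$. Shifting the white noise by a multiple of $1_{B(0,3)}$ raises $X$ on $[0,1]$ by a proportional amount. The Cameron–Martin formula and the Cauchy–Schwarz inequality therefore give
$$\mathbb P\Big(\inf_{[0,1]}X\ge(C_1+C_2)h\Big)\ge\tfrac14e^{-C_3(1+h^2)}\gtrsim L^{-\sigma/4}$$
if $c$ is large. The corresponding events for the intervals $[2i,2i+1]$ are independent. With probability tending to one, one of them occurs for some $i\le L^{\sigma/2}$. The macroscopic life time is then $O(L^{-\sigma/2})$. ∎
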